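\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newenvironment{definition}
{\smallskip\noindent{\bf Definition\/}:}{\smallskip\par}
\newenvironment{example}
{\smallskip\noindent{\bf Example\/}.}{\smallskip\par}
\newenvironment{remark}
{\smallskip\noindent{\bf Remark\/}.}{\smallskip\par}
\newenvironment{proof}
{\noindent{\it Proof\/}.}{{ \hfill $\Box$}\smallskip\par}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\re}{Re}

\title{Radial index and Euler obstructions without stratified Morse theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

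\begin{abstract}
A theorem of Ebeling and Gusein-Zade expresses the radial index of a continuous 1-form on a
complex analytic germ through its Euler obstructions on the closures of the strata. We give a
proof by explicit deformations of 1-forms. It uses the homotopy invariance of the Euler class,
the curve selection lemma and cell decomposition, and it needs no Morse theory, isotopy lemma
or characteristic cycles.
\end{abstract}

\section*{Introduction}

The radial index and the local Euler obstruction are two ways to count an isolated singular
point of a 1-form $\omega$ on a complex analytic germ $(X,0)$. Ebeling and Gusein-Zade
\cite[Theorem~4]{EG} showed that, for a Whitney stratification $X=\bigcup V_i$,
$$\ind_{X,0}\omega=\sum_i n_i\cdot\Eu_{\overline{V_i},0}\omega ,$$
where $n_i$ is, up to sign, the reduced Euler characteristic of the complex link $L_i$ of the
stratum $V_i$.

Their proof deforms $\omega$ until it is generic linear in the normal direction at every
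singular point, and applies product formulae for both invariants there. It depends on the
conservation law for the radial index and on the computation of the radial index of a linear
function. The latter uses Thom's isotopy lemma, Morse theory on $X$, and a comparison of real
and complex Milnor fibres from \cite{GM}. There are two other known approaches. One goes
through characteristic cycles and the microlocal index theorem \cite{KS, Sch2}; see the
observation of Sch\"urmann reported in \cite{EG}, and \cite[Section~2]{ST}. The other combines
the proportionality theorem \cite{BS, BSS} with the local index formula of \cite{BDK}; compare
\cite[Section~3]{EG2}. That formula is itself the case of a radial form $\omega$.

We work only with the right hand side. It is a combination of Euler numbers of vector bundles,
so it is conserved under deformations, and the main task is to show that, in its real version,
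it equals 1 for a radial form. An explicit deformation splits a radial singular point on $V_i$
into a point and a copy of $L_i$. The point contributes $1-\chi(L_i)$ by the choice of the
coefficients. The link lies in higher strata, where the claim holds by induction, and sweeping
it by hyperplanes shows that it contributes $\chi(L_i)$. The sum is 1. None of the results
named above is used, and it is not assumed that the radial index is well defined.

Several ideas are borrowed. The reduction to a generic hyperplane section is due to Dubson
(see \cite{Sch1}) and to \cite{BLS, BMPS}; in the last two papers it is carried out with
stratified vector fields. Lemma~\ref{lem1} is a variant of Milnor's argument on gradients of
non-negative functions \cite[\S 3]{Mi}. Fu \cite{Fu} studies a compact set through a
non-negative function vanishing on it, as we do. The sweep follows Hadwiger's treatment of the
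Euler characteristic \cite{Ha}. Proposition~\ref{prop3} is a weighted proportionality theorem,
and the possibility of proving such statements by perturbation is noted in
\cite[Remark~4.5]{BSS}.

\section{The radial index and the Euler obstructions of a 1-form}

Let $X$ be a small representative of a complex analytic germ $(X,0)\subset(\CC^N,0)$ of
dimension $n$. Fix a complex analytic Whitney stratification $X=\bigcup_{i=0}^q V_i$ with
$V_0=\{0\}$, and put $d_i=\dim V_i$. Passing to components, we take the strata to be connected.
All 1-forms are continuous, are defined on open subsets of $\CC^N$, and are real unless called
complex. The set $\Sing\eta$ of {\em singular points} of $\eta$ consists of the points
$x\in X$ where $\eta$ vanishes on the tangent space to the stratum through $x$. By Whitney's
condition (a), the set $\{(x,s): x\in\Sing\eta_s\}$ is closed for any continuous family
$\eta_s$.

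Let $(u,v)$ be real analytic coordinates near a point $p$ of a stratum $V$, with $V=\{v=0\}$.
The {\em radial extension} of a 1-form $\alpha$ on $V$ is $\alpha(u)+v\cdot dv$, where
$v\cdot dv=\sum v_k\,dv_k$. By conditions (a) and (b), the map $(u,|v|^2)$ is a submersion on
the other strata near $p$. Hence, in a neighbourhood of $p$ independent of $\alpha$, the
singular points of the radial extension are exactly the zeros of $\alpha$ on $V$.

Let $\omega$ be a complex 1-form such that the origin is the only singular point of
$\re\omega$ (equivalently, of $\omega$) in a small closed ball $B$ around it. Choose a form
$\widetilde\eta$ which equals $\re\omega$ near $\partial B$, has finitely many singular points
in $B$, and is a radial extension near each of them.

\begin{definition}
The {\em radial index} of $\omega$ is
$$\ind_{X,0}\omega=(-1)^n\sum_{i=0}^q\ \sum_{p\in B\cap V_i\cap\Sing\widetilde\eta}
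\ind_p\widetilde\eta|_{V_i},$$
where the index on a zero-dimensional stratum is 1.
\end{definition}

\begin{remark}
This is the definition of \cite{EG}, with the standard choice $v\cdot dv$ for the radial form
in the normal direction, as in \cite{BSS}. To obtain $\widetilde\eta$, treat the strata in
order of increasing dimension. On each one, perturb the form so that its restriction has
finitely many zeros, and use a cut-off function to replace the form near them by the radial
extension of this restriction.
\end{remark}

A {\em block} of a form $\eta$ is a compact, relatively open subset $K$ of $\Sing\eta$. Thus
$K=U\cap\Sing\eta$ for an open set $U\subset\CC^N$. The Nash transform of $\overline{V_i}$
consists of the pairs $(x,T)$, where $T$ is a limit at $x$ of tangent spaces to $V_i$. The
restrictions $\eta_x|_T$ form a section of the real dual of the Nash bundle, which we orient by
identifying it with the Nash bundle through the Euclidean metric. By (a), this section has no
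zeros over $U\setminus K$. Let $E_i(\eta,K)$ be its relative Euler class, evaluated on the
fundamental class of the part of the Nash transform over $U$. If $K$ is a point $p$ of $V_i$,
this is $\ind_p\eta|_{V_i}$.

\begin{definition}
The {\em Euler obstruction} of $\omega$ on $\overline{V_i}$ is
$$\Eu_{\overline{V_i},0}\omega=(-1)^{d_i}E_i(\re\omega,0).$$
\end{definition}

The sign compares the orientations of the complex and the real dual bundles, so this agrees
with \cite{EG}; see \cite[(3.2)]{BSS}. In particular $\Eu_{\overline{V_0},0}\omega=1$.

For each $i$ take a point $p_i\in V_i$, holomorphic coordinates $(u,v)$ centred at $p_i$ with
$V_i=\{v=0\}$, and a generic linear function $\ell(v)$. Here {\em generic} means that $d\ell$
does not vanish identically on any limit at $p_i$ of tangent spaces to another stratum. The
{\em complex link} of $V_i$ \cite[Part~II, 2.2]{GM} is the Milnor fibre of $\ell$ on the normal
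slice $X\cap\{u=0\}$:
$$L_i=X\cap\{u=0,\ \ell=\delta,\ |v|\le\eps\},\qquad 0<\delta\ll\eps\ll1 .$$
It is empty for an open stratum. With $\overline\chi=\chi-1$, the coefficients of \cite{EG} are
$$n_i=(-1)^{n-d_i-1}\,\overline\chi(L_i).$$

We shall study the number
$$I(\eta,K)=\sum_{i=0}^q\bigl(1-\chi(L_i)\bigr)E_i(\eta,K),$$
also written $I(\eta,U)$. By the definitions,
\begin{equation}\label{signs}
I(\re\omega,0)=(-1)^n\sum_{i=0}^q n_i\cdot\Eu_{\overline{V_i},0}\omega .
\end{equation}
Like any relative Euler number, $I$ is additive over disjoint blocks and obeys the
{\em conservation law}: $I(\eta_s,U)$ is constant in a continuous family whose singular points
in $U$ stay in a compact subset of $U$. In particular, suppose that $\overline U$ is compact
and $\overline U\cap\Sing\eta_t=K\subset U$. As $s\to t$, the singular points of $\eta_s$ in
$\overline U$ accumulate only in $K$, so $I(\eta_s,U)=I(\eta_t,K)$ for $s$ close to $t$.

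\section{The index of a compact set and its Euler characteristic}

Call a set $A$ {\em basic} if it is compact and
$$A=\{x\in X\cap W:\ g_1(x)\le0,\ \dots,\ g_m(x)\le0\}$$
for a system $g=(g_1,\dots,g_m)$ of real analytic functions on an open set $W$. To this system
we attach the form
$$\eta_g=\sum_k g_k^+\,dg_k,\qquad g_k^+=\max(g_k,0).$$
An equation $h=0$ counts as two inequalities, and so contributes $h\,dh$.

\begin{lemma}\label{lem1}
The set $A$ has a neighbourhood $U_g\subset W$ with the following property. At a point
$x\in X\cap U_g$, no convex combination of those $dg_k$ for which $g_k(x)>0$ vanishes on the
tangent space to the stratum through $x$.
\end{lemma}

\begin{proof}
For a stratum $V$ and a non-empty set $S$ of indices, consider the points $x\in V$ such that
$g_k(x)>0$ for all $k\in S$ and some convex combination of the $dg_k$, $k\in S$, vanishes on
$T_xV$. They form a subanalytic set. If the lemma fails, one of these finitely many sets has a
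point $a\in A$ in its closure. The curve selection lemma \cite[\S 8.2]{KS} gives an analytic
arc $\gamma$ with $\gamma(0)=a$ and $\gamma(\tau)$ in this set for $\tau>0$. For $k\in S$ we
have $g_k(\gamma(0))\le0<g_k(\gamma(\tau))$. By analyticity all these $dg_k$ are positive on
the tangent vector $\dot\gamma(\tau)$ for small $\tau>0$, a contradiction.
\end{proof}

It follows that $U_g\cap\Sing\eta_g=A$, so $A$ is a block of $\eta_g$.

\begin{definition}
The {\em index} of the basic set $A$ is $\mu(A)=I(\eta_g,A)$.
\end{definition}

This does not depend on $g$. If $g'$ also defines $A$, then by Lemma~\ref{lem1} all the forms
$(1-s)\eta_g+s\eta_{g'}$, $0\le s\le1$, have the singular set $A$ in $U_{(g,g')}$.

\begin{lemma}\label{lem2}
Let $h$ be real analytic near a basic set $A$. Put $A_{\le s}=A\cap\{h\le s\}$ and
$A_s=A\cap\{h=s\}$. For every $t\in\RR$ and all $s$ close enough to $t$,
\begin{align}
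\mu(A_{\le t})-\mu(A_{\le s})&=0 &&\text{if } s>t,\label{right}\\
\mu(A_{\le t})-\mu(A_{\le s})&=\mu(A_t)-\mu(A_s) &&\text{if } s<t.\label{left}
\end{align}
\end{lemma}

\begin{proof}
The forms attached to $A_{\le s}$ and $A_s$ are
$$\theta_s=\eta_g+(h-s)^+dh,\qquad \theta'_s=\eta_g+(h-s)\,dh .$$
Choose open neighbourhoods $U$ of $A_{\le t}$ and $U'\subset U$ of $A_t$, relatively compact in
$U_{(g,\,h-t)}$ and $U_{(g,\,h-t,\,t-h)}$ respectively. For $s$ close to $t$ we have
$A_{\le s}\subset U$, $A_s\subset U'$ and, by conservation,
$$I(\theta_s,U)=\mu(A_{\le t}),\qquad I(\theta'_s,U')=\mu(A_t).$$

Let $s>t$. Then $h-s>0$ implies $h-t>0$, so Lemma~\ref{lem1} gives
$U\cap\Sing\theta_s=A_{\le s}$. This proves (\ref{right}).

Let $s<t$. On $\{h\le s\}$ we have $\theta_s=\eta_g$ and $\theta'_s=\eta_g+(s-h)\,d(t-h)$ with
$t-h>0$. By Lemma~\ref{lem1}, the singular sets of these forms in $U\cap\{h\le s\}$ and
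$U'\cap\{h\le s\}$ are the blocks $A_{\le s}$ and $A_s$ respectively. On $\{h>s\}$ the two
forms coincide. The remaining block $C=U\cap\{h>s\}\cap\Sing\theta_s$ lies in $U'$ for $s$
close to $t$, because as $s\to t$ its points accumulate only in
$A_{\le t}\cap\{h\ge t\}=A_t$. So both sides of (\ref{left}) equal $I(\theta_s,C)$.
\end{proof}

For a real linear function $h$, the Euler characteristic also satisfies (\ref{right}) and
(\ref{left}). Indeed, a compact semianalytic set has a finite cylindrical cell decomposition
with $h$ as the first coordinate, and $\chi$ is the alternating count of cells
\cite[Chapters~3 and~4]{vdD}. For $s$ close to $t$, the part of $A$ strictly between the levels
$s$ and $t$ has one $(k+1)$-cell for each $k$-cell of $A_s$. It therefore contributes
$-\chi(A_s)$, which gives both equations.

\begin{proposition}\label{prop1}
If $\mu(p)=1$ for every point $p$ of a basic set $A$, then $\mu(A)=\chi(A)$.
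\end{proposition}

\begin{proof}
Use induction on the dimension of the real affine hull of $A$. The claim is clear if $A$ is
empty or a point. Otherwise take a real linear function $h$ which is not constant on $A$. By
induction $\mu(A_s)=\chi(A_s)$ for all $s$. By (\ref{right}) and (\ref{left}) for $\mu$ and
for $\chi$, the function $t\mapsto\mu(A_{\le t})-\chi(A_{\le t})$ is locally constant on $\RR$.
It equals $0$ for $t\ll0$ and $\mu(A)-\chi(A)$ for $t\gg0$.
\end{proof}

\section{The index of a point and the formula for the radial index}

\begin{proposition}\label{prop2}
For every point $p\in X$ one has $\mu(p)=1$.
\end{proposition}

\begin{proof}
In coordinates where a stratum is $\{v=0\}$, the form attached to its point $\{u=a,\ v=0\}$ is
the radial extension $(u-a)\cdot du+v\cdot dv$. It depends continuously on $a$, so $\mu(p)$ is
constant along each stratum. We may thus take $p=p_i$, with $u$, $v$, $\ell$ as in the
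definition of $L_i$. The other strata near $p$ have dimension greater than $d_i$. By descending
induction on dimension, we may assume the claim at their points.

Put $\Phi=(u,\ell)$ and $\rho=|u|^2+|v|^2$. A limit at $p$ of tangent spaces to another stratum
contains $T_pV_i$ and is not annihilated by $d\ell$. So $\Phi$ is a submersion on the other
strata near $p$. The set $Z=X\cap\Phi^{-1}(0)$ meets $V_i$ only at $p$. By curve selection, as
in Lemma~\ref{lem1}, $\rho$ has no critical points near $p$ on the manifolds $Z\cap V_j$,
$j\ne i$. Hence, for small $\eps>0$, the map $(\Phi,\rho)$ is a submersion on the strata at the
points of $Z\cap\{\rho=\eps^2\}$. By (a), the same holds in an open neighbourhood $W$ of this
set. Put $U=\{\rho<\eps^2\}\cup W$.

For small $\delta\ge0$ consider the basic sets
$$F_\delta=X\cap\{\Phi=(0,\delta),\ \rho\le\eps^2\}.$$
They lie in a fixed compact subset of $U$, and $F_\delta=L_i$ for $\delta>0$. If $\eps$ is
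small enough, then $\mu(F_0)=\mu(p)$ by (\ref{right}) with $h=\rho$ and $t=0$. The form
attached to $F_\delta$ is
$$\eta_\delta=\tfrac12\,d\,|\Phi-(0,\delta)|^2+(\rho-\eps^2)^+d\rho .$$
It has no singular points in $U\cap\{\rho>\eps^2\}$, since $(\Phi,\rho)$ is a submersion there.
A point of $X\setminus V_i$ with $\rho\le\eps^2$ is singular exactly when $\Phi=(0,\delta)$,
since $\Phi$ is a submersion there. On $V_i\cap\{\rho\le\eps^2\}$ the form restricts to
$\frac12d|u|^2$. So $U\cap\Sing\eta_\delta=F_\delta\cup\{p\}$, and conservation gives, for
$\delta>0$,
\begin{equation}\label{split}
\mu(p)=\mu(F_\delta)+I(\eta_\delta,p).
\end{equation}

The set $F_\delta=L_i$ misses $V_i$, so $\mu(F_\delta)=\chi(L_i)$ by the induction hypothesis
and Proposition~\ref{prop1}. The value of $\eta_\delta$ at $p$ is $-\delta\re d\ell$. Limits of
tangent spaces are complex subspaces and $\ell$ is generic, so for $j\ne i$ the section on the
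Nash transform of $\overline{V_j}$ has no zeros over $p$. Thus $E_j(\eta_\delta,p)=0$ (as in
\cite[Lemma~1.3]{BLS}), while $E_i(\eta_\delta,p)=\ind_p d|u|^2=1$. Now (\ref{split}) reads
$$\mu(p)=\chi(L_i)+\bigl(1-\chi(L_i)\bigr)=1 .$$
\end{proof}

\begin{example}
At a point of multiplicity $m$ on a curve, the complex link consists of $m$ smooth points. The
deformation $\eta_\delta$ releases $m$ minima of $|\ell-\delta|^2$, each of index 1, and leaves
the weight $1-m$ at the original point.
\end{example}

\begin{proposition}\label{prop3}
Let $p$ be an isolated zero of a 1-form $\alpha$ on a stratum, and let $\eta$ be a radial
extension of $\alpha$. Then $I(\eta,p)=\ind_p\alpha$.
\end{proposition}

\begin{proof}
For a zero-dimensional stratum this is Proposition~\ref{prop2}. In general, the singular points
of $\eta$ are the zeros of $\alpha$, so both sides, summed over the zeros, are conserved when
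$\alpha$ is changed near $p$. We can make the zeros non-degenerate. Since the real general
linear group has two components, we can further arrange that near each zero, after a
translation of $u$, the form is
$$\pm u_1\,du_1+\beta,\qquad \beta=\sum_{k\ge2}u_k\,du_k .$$
Its index is $\pm1$. For the plus sign, $I=1$ by Proposition~\ref{prop2}. For the minus sign,
take a small $r>0$ and the radial extensions of the forms
$$(|u_1-r|-s)\,du_1+\beta,\qquad -r\le s\le r .$$
For $s=-r$ there are no zeros. For $s=r$ there are two: the given one at $u_1=0$, and one with
the plus sign at $u_1=2r$. By conservation the given one has $I=-1$.
\end{proof}

\begin{theorem}[Ebeling, Gusein-Zade]\label{main}
For every continuous complex 1-form $\omega$ with an isolated singular point on $X$ at the
origin,
$$\ind_{X,0}\omega=\sum_{i=0}^q n_i\cdot\Eu_{\overline{V_i},0}\omega .$$
\end{theorem}

\begin{proof}
The forms $\re\omega$ and $\widetilde\eta$ agree near $\partial B$. Conservation along the
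segment joining them and Proposition~\ref{prop3} give
$$I(\re\omega,0)=\sum_{p\in B\cap\Sing\widetilde\eta}I(\widetilde\eta,p)
=(-1)^n\ind_{X,0}\omega .$$
It remains to compare this with (\ref{signs}).
\end{proof}

The right hand side of the formula does not involve $\widetilde\eta$, so the radial index is
independent of this choice. The relation with the Milnor fibre \cite[Theorem~3]{EG}, on which
the original proof rests, now follows as well.

\begin{corollary}
If a holomorphic germ $f:(X,0)\to(\CC,0)$ has an isolated critical point and Milnor fibre
$M_f$, then
$$\ind_{X,0}df=\sum_{i=0}^q n_i\cdot\Eu_{\overline{V_i},0}df=(-1)^{n-1}\,\overline\chi(M_f).$$
\end{corollary}

\begin{proof}
The function $f$ is a submersion on the strata other than $V_0$, so the derivation of
(\ref{split}) applies with $p=0$ and $\Phi=f$. By Propositions~\ref{prop1} and~\ref{prop2} it
gives $1=\chi(M_f)+I(\eta_\delta,0)$. Near the origin $\eta_\delta=\re(c\,df)$ with
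$c=\overline{f-\delta}$. There $c$ can be deformed to 1 through nowhere vanishing functions,
and this does not change the singular set. Hence $I(\re df,0)=1-\chi(M_f)$. Now use
(\ref{signs}) and Theorem~\ref{main}.
\end{proof}

Applying these formulae to all the closures $\overline{V_j}$ gives unitriangular linear
systems. Their solutions are the expressions for $\Eu_{X,0}\omega$ and $\Eu_{X,0}df$ in
\cite[Corollary~1]{EG}.

\end{document}
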